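\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\mat}[4]{\left(\begin{matrix}#1&#2\\#3&#4\end{matrix}\right)}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Factorization below the critical exponent]{Loops in $SU(2)$ and Factorization\\ below the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact rates of divergence of the $W^{1/2}$ norms of the root subgroup coordinates of a loop in $SU(2)$ which guarantee a triangular factorization. We also determine what becomes of root subgroup factorization, and of its relation to Toeplitz operators, for arbitrary measurable loops.
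\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

Pickrell \cite{P} proved that a loop in $W^{1/2}(S^1,SU(2))$ has a triangular factorization if and only if it has a root subgroup factorization with coordinates of class $W^{1/2}$, and he conjectured an $L^2$ version for the one-sided factors. The purpose of this paper is to find how far below $W^{1/2}$ the theory extends. The main result is Theorem \ref{main}.

Let $\mathbf a(\zeta)=(1+|\zeta|^2)^{-1/2}$. For sequences $\eta,\zeta\in l^2$, the limits
$$k_1(\eta)=\lim_{n\to\infty}\mathbf a(\eta_n)\mat{1}{-\bar\eta_nz^n}{\eta_nz^{-n}}{1}\cdots
\mathbf a(\eta_0)\mat{1}{-\bar\eta_0}{\eta_0}{1}=\mat{a}{b}{-b^*}{a^*},$$
$$k_2(\zeta)=\lim_{n\to\infty}\mathbf a(\zeta_n)\mat{1}{\zeta_nz^{-n}}{-\bar\zeta_nz^{n}}{1}\cdots
\mathbf a(\zeta_1)\mat{1}{\zeta_1z^{-1}}{-\bar\zeta_1z}{1}=\mat{d^*}{-c^*}{c}{d}$$
exist in measure on $S^1$. We write $\chi\in L^2(S^1,i\mathbb R)$ as $\chi_0+\chi_+-\chi_+^*$, where $\chi_+=\sum_{n\ge1}\chi_nz^n$. A \emph{root subgroup factorization} of a loop $g$ is a representation
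\begin{equation}\label{rsf}
g=g(\eta,\chi,\zeta):=k_1(\eta)^*\mat{e^{\chi}}{0}{0}{e^{-\chi}}k_2(\zeta).
\end{equation}
For a sequence $\xi$ put
$$E_N(\xi)=\sum_{1\le n\le N}n|\xi_n|^2,\qquad \kappa(\xi)=\limsup_{N\to\infty}\frac{E_N(\xi)}{\log N}.$$
The setting of \cite{P} is that $E_N(\eta)$, $E_N(\chi)$ and $E_N(\zeta)$ are bounded. Triangular factorization is understood as in \cite{P}, with square integrable factors; see Section \ref{review}.

\begin{theorem}\label{onesided}
(a) If $\kappa(\zeta)<1$, then $k_2(\zeta)$ has a triangular factorization. Its first factor is $\left(\begin{smallmatrix}1&x^*\\0&1\end{smallmatrix}\right)$, where $x\in W^s$ for all $s<(1-\kappa(\zeta))/2$.

(b) There is a sequence $\zeta$ with $\kappa(\zeta)=1$ such that $k_2(\zeta)$ has no triangular factorization. This loop belongs to $W^s$ for all $s<1/2$.
\end{theorem}

\begin{remark}
The conjecture in Section 4 of \cite{P} asserts in particular that $k_2(\zeta)$ has a triangular factorization for all $\zeta\in l^2$. By (b) this fails even if $\sum n^{2s}|\zeta_n|^2<\infty$ for all $s<1/2$.
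\end{remark}

When all three factors in (\ref{rsf}) are present, the answer involves the function
$$\Phi(t)=\inf_{0<\mu\le1/3}\Big(\frac t\mu+\mu\Big)=
\begin{cases}2\sqrt t,&0\le t\le 1/9,\\ 3t+1/3,&t\ge1/9.\end{cases}$$

\begin{theorem}\label{main}
Let $\kappa_1,\kappa_0,\kappa_2\ge0$. The following are equivalent:

(i) Every loop $g(\eta,\chi,\zeta)$ with $\kappa(\eta)\le\kappa_1$, $\kappa(\chi)\le\kappa_0$ and $\kappa(\zeta)\le\kappa_2$ has a triangular factorization.

(ii) $\max(\kappa_1,\kappa_2)+\Phi(\kappa_0)<1$.
\end{theorem}

Let $g^{(N)}$ be the loop obtained from (\ref{rsf}) by replacing the coordinates of index $n>N$ by zero, and let $A(\cdot)$ denote the Toeplitz operator. The $W^{1/2}$ theory rests on the formula (\cite{P}, Section 3)
\begin{equation}\label{det}
\det(A^*A(g^{(N)}))=\prod_{n=1}^N(1+|\eta_n|^2)^{-n}e^{-2n|\chi_n|^2}(1+|\zeta_n|^2)^{-n},
\end{equation}
and it requires these determinants to stay away from zero. In fact they may decay like a power of $N$.

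\begin{corollary}\label{cor}
(a) If $\det(A^*A(g^{(N)}))\ge N^{-\theta}$ for some $\theta<4/9$ and all large $N$, then $g$ has a triangular factorization. The constant $4/9$ cannot be increased.

(b) The condition $\sum_{n\ge2}n(\log n)^{-\gamma}(|\eta_n|^2+|\chi_n|^2+|\zeta_n|^2)<\infty$ guarantees a triangular factorization if and only if $\gamma\le1$.
\end{corollary}

Our last theorem starts from the loop and assumes no smoothness. Call the factorization (\ref{rsf}) \emph{regular} if $e^{\chi_+}$ and $e^{-\chi_+}$ belong to the Hardy space $H^2$.

\begin{theorem}\label{measurable}
Let $g:S^1\to SU(2)$ be measurable.

(a) $g$ has a root subgroup factorization. For any $N$, one can prescribe $\eta_0,\dots,\eta_N$ and $\zeta_1,\dots,\zeta_N$ arbitrarily. At most one factorization of $g$ is regular (with $\chi_0$ taken modulo $2\pi i$).

(b) $g$ has a triangular factorization if and only if $g$ and $g^{-1}$ have regular root subgroup factorizations.

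(c) The Toeplitz operator $A(g)$ and the shifted Toeplitz operator $A_1(g)$ are both invertible if and only if $g$ has a root subgroup factorization for which the scalar Toeplitz operator $\dot A(e^\chi)$ is invertible and $|a|+|b|$ and $|c|+|d|$ are bounded away from zero in the unit disk.
\end{theorem}

\begin{remarks}
(a) The closest earlier work is that of Basor and Pickrell \cite{BP}. They extended the equivalences of \cite{P} to loops in $VMO$, where $A(g)$ is still Fredholm. They also obtained qualified results for measurable loops, some in almost sure form, and pointed out the obstruction caused by singular inner functions. The idea of considering $g$ together with $g^{-1}$ is theirs, and we make no claim of novelty for part (b) of Theorem \ref{measurable}, which we prove because it is needed for (c). They ask whether root subgroup factorization remains invariant under inversion beyond $W^{1/2}$. For regular factorizations it does not, by Theorems \ref{onesided}(b) and \ref{measurable}(b).

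(b) Theorem \ref{main} goes outside $VMO$ already when all $\kappa_i=0$. Take $\eta=\zeta=0$, and $\chi_n=j/n$ for $N_j\le n<2N_j$, $\chi_n=0$ otherwise, with $N_j$ very sparse. Then $\chi\notin BMO$, so $|e^{2\chi_+}|$ is not a Helson--Szeg\H{o} weight and $A(g)$ is not Fredholm.

(c) The map $\zeta\mapsto k_2(\zeta)$ is the $SU(2)$ nonlinear Fourier transform on a half line. We use its $l^2$ theory, due to Tsai \cite{T} (see also \cite{AMT}); for the $l^1$ theory see \cite{M}. The existence statement in Theorem \ref{measurable}(a) is deduced from Barclay's matrix version \cite{Ba} of a theorem of Bourgain \cite{Bo}. The $k_i$ are essentially the thematic matrix functions of Peller and Young, for which the link between the corona condition and Toeplitz invertibility is known (\cite{Pe}, Chapter 14).

(d) Theorems \ref{onesided} and \ref{main} are sharp in terms of the exponents $\kappa$. They do not decide every individual sequence outside the stated range.
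\end{remarks}

Section \ref{review} collects the known facts that we use. In Section \ref{sec2} we prove Theorem \ref{onesided}(a), and in Section \ref{sec3} a stronger form of the implication (ii)$\implies$(i) in Theorem \ref{main}. Section \ref{sec4} contains the examples which complete the proofs of these theorems and of Corollary \ref{cor}. Theorem \ref{measurable} is proved in Section \ref{sec5}.

\begin{notation}
$\Delta$ is the open unit disk, $S^1$ has normalized Lebesgue measure, and $W^s$ is the $L^2$ Sobolev space. A star denotes the pointwise adjoint on $S^1$, and a bar the entrywise conjugate. We write $L^2=H^2\oplus H^-$ and $L^2(S^1,\mathbb C^2)=\mathcal H^+\oplus\mathcal H^-$ for the Hardy polarizations, $P_\pm$ for the projections, and $\epsilon_1,\epsilon_2$ for the standard basis of $\mathbb C^2$. Standard facts about $H^p$ spaces can be found in \cite{G}. We often use that $H^p\cap L^2\subset H^2$ for $p>0$, and that $H^1\cap\overline{H^1}=\mathbb C$.
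\end{notation}

\section{Triangular Factorization and the Loops $k_i$}\label{review}

A \emph{triangular factorization} of $g$ is an a.e.\ equality $g=l\,\diag(\alpha,\alpha^{-1})\,u$, where $\alpha\in\mathbb C\setminus\{0\}$, the matrices $u$ and $l^*$ have entries in $H^2$ and determinant $1$, and $u(0)$ and $l^*(0)$ are upper triangular unipotent. To produce one it is enough to write $g=LU$, where $U$ and $L^*$ have entries in $H^2$ and determinant $1$, and are upper triangular at $0$.

The operators $A(g)$ and $A_1(g)$ are the compressions of multiplication by $g$ to $\mathcal H^+$ and to $\mathcal H^+_1=\{f\in\mathcal H^+:f_2(0)=0\}$. If both are invertible, then $g$ has a triangular factorization (\cite{P}, Theorem 1.1).

For loops in $SU(2)$, the existence of a triangular factorization is preserved by $g\mapsto g^*=g^{-1}$, and by the automorphism
$$\sigma\mat{g_{11}}{g_{12}}{g_{21}}{g_{22}}=\mat{g_{22}}{z^{-1}g_{21}}{zg_{12}}{g_{11}}.$$
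We have $\sigma(k_2(\zeta))=k_1(\eta)$ with $\eta_n=\zeta_{n+1}$, so that statements about $k_2$ carry over to $k_1$.

\begin{proposition}[\cite{T}; see also \cite{AMT}]\label{tsai}
For $\zeta\in l^2$ the product defining $k_2(\zeta)$ converges in $L^2$. The map $\zeta\mapsto(c,d)$ is continuous from $l^2$ to $L^2$. It is a bijection onto the set of pairs $c,d\in H^\infty$ with no common inner factor such that $|c|^2+|d|^2=1$ on $S^1$, $c(0)=0$ and $d(0)>0$. Moreover $d(0)=\prod\mathbf a(\zeta_n)$, and $\zeta_1=\dots=\zeta_N=0$ if and only if $c\in z^{N+1}H^\infty$.
\end{proposition}

In the conventions of these references, the transpose of $k_2(\zeta)$ is the transform of the sequence $-\bar\zeta$.

\begin{proposition}[\cite{P}, Theorems 0.1 and 2.2, and the Appendix]\label{finite}
If $\zeta$ is supported in $[1,N]$, there is a unique $x=\sum_{j=1}^Nx_jz^j$ such that $\left(\begin{smallmatrix}1&-x^*\\0&1\end{smallmatrix}\right)k_2(\zeta)$ is a polynomial in $z$. The coefficient $x_j$ depends only on $\zeta_j,\zeta_{j+1},\dots$. The Hankel matrix $\Gamma=(x_{i+j-1})_{i,j\ge1}$ satisfies
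$$\det(1+\Gamma^*\Gamma)=\prod_n(1+|\zeta_n|^2)^n.$$
\end{proposition}

In particular $\sum j|x_j|^2=\operatorname{tr}\Gamma^*\Gamma\le e^{E_N(\zeta)}$, and by Cauchy--Schwarz
\begin{equation}\label{wiener}
\sum_j|x_j|\le(1+\log N)^{1/2}e^{E_N(\zeta)/2}.
\end{equation}

\section{Proof of Theorem \ref{onesided}(a)}\label{sec2}

In this section and the next, constants implied by $\lesssim$ may depend on the given sequences and on the exponents $\ve,\mu,\delta$. Let $\zeta^{(N)}$ be the restriction of $\zeta$ to $[1,N]$, and let $x^{(N)}$ be the polynomial attached to it by Proposition \ref{finite}.

Suppose that $\kappa(\zeta)<\infty$. Summing over dyadic blocks gives
\begin{equation}\label{tail}
\tau_N^2:=\sum_{n>N}|\zeta_n|^2\lesssim N^{-1}\log(2N).
\end{equation}
For $N<N'\le\infty$ we have $k_2(\zeta^{(N')})=Tk_2(\zeta^{(N)})$, where $T$ is the product of the factors with $N<n\le N'$. By Proposition \ref{tsai} the second row $(C,D)$ of $T$ satisfies
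\begin{equation}\label{CD}
C\in z^{N+1}H^\infty,\qquad \|C\|_2^2+\|D-1\|_2^2=2-2D(0)\le\tau_N^2.
\end{equation}
Taking $N'=\infty$, we see that $k_2(\zeta)$ is within $O(\tau_N)$ in $L^2$ of a Laurent polynomial of degree $N$. Hence
\begin{equation}\label{Ws}
\kappa(\zeta)<\infty\implies k_2(\zeta)\in W^s\text{ for all }s<1/2.
\end{equation}

The increments of $x^{(N)}$ satisfy a quadratic equation. The point of the next lemma is that, along a suitable subsequence, one pays for the large factor in (\ref{wiener}) only once.

\begin{lemma}\label{increments}
Suppose that $\kappa(\zeta)<\infty$ and $\ve>0$. There are powers of two $N_1<N_2<\cdots$ such that the polynomials $p_1=x^{(N_1)}$, $p_j=x^{(N_j)}-x^{(N_{j-1})}$ satisfy
$$\deg p_j\le N_j,\qquad\|p_j\|_2\lesssim N_j^{\ve-1/2}\exp(E_{N_j}(\zeta)/2).$$
If $\sum\|p_j\|_2<\infty$ and $x=\sum p_j$, then $U_2=\left(\begin{smallmatrix}1&-x^*\\0&1\end{smallmatrix}\right)k_2(\zeta)$ has entries in $H^2$, and $U_2(0)$ is upper triangular.
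\end{lemma}

\begin{proof}
Write $E_N=E_N(\zeta)$. Let the $N_j$ be all the powers of two $N\ge2$ for which
\begin{equation}\label{good}
E_N-E_{N/2}\le\ve\log N.
\end{equation}
Fix an integer $k>\kappa(\zeta)/\ve$. If (\ref{good}) fails at each of $2N,4N,\dots,2^kN$, then $E_{2^kN}\ge k\ve\log N$, which is impossible for large $N$. So there are infinitely many $N_j$, and the ratios $N_j/N_{j-1}$ are bounded.

Fix $j\ge2$, and for the moment write $N=N_{j-1}$, $N'=N_j$, $x=x^{(N)}$, $X=x^{(N')}$. By Proposition \ref{finite}, the matrix
$$\mat1{-X^*}01\mat{D^*}{-C^*}{C}{D}\mat1{x^*}01$$
is a quotient of two polynomial matrices of determinant $1$, hence a polynomial. Applying $P_-$ to its $(1,2)$ entry, we obtain
\begin{equation}\label{riccati}
X^*-x^*=P_-\big((D^*-1)x^*-C^*-(D-1)X^*-X^*Cx^*\big).
\end{equation}
Split $x=x_{lo}+x_{hi}$ and $X=X_{lo}+X_{hi}$, where the low parts contain the powers $z^n$ with $n\le N/2$. Since $C\in z^{N+1}H^\infty$, we have $P_-(X_{lo}^*Cx_{lo}^*)=0$. Therefore the last term of (\ref{riccati}) can be replaced by
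$$X^*Cx_{hi}^*+X_{hi}^*Cx_{lo}^*.$$
The high parts do not change if $\zeta_1,\dots,\zeta_{N/2}$ are replaced by zero. With $\ell=(1+\log N')^{1/2}$, (\ref{wiener}) thus gives
\begin{align*}
\|x\|_\infty,\ \|x_{lo}\|_\infty&\le\ell e^{E_N/2},&\|x_{hi}\|_\infty&\le\ell e^{(E_N-E_{N/2})/2},\\
\|X\|_\infty&\le\ell e^{E_{N'}/2},&\|X_{hi}\|_\infty&\le\ell e^{(E_{N'}-E_{N/2})/2}.
\end{align*}
Together with (\ref{CD}), this shows that
$$\|X-x\|_2\le5\ell^2\tau_N\,e^{E_{N'}/2}e^{(E_N-E_{N/2})/2}.$$
The estimate for $p_j$ now follows from (\ref{tail}), (\ref{good}) and $N'\lesssim N$.

Finally, if $\sum\|p_j\|_2<\infty$, then $U_2$ is the $L^2$ limit of the polynomial matrices attached to $\zeta^{(N_j)}$ by Proposition \ref{finite}. Its second row is $(c,d)$, and $c(0)=0$.
\end{proof}

If $0\le s<(1-\kappa(\zeta))/2$, then Lemma \ref{increments} gives $\|p_j\|_{W^s}\lesssim N_j^{s-(1-\kappa(\zeta))/2+2\ve}$, which is summable for small $\ve$. This proves part (a) of Theorem \ref{onesided}.

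\section{Sufficiency in Theorem \ref{main}, and a Generalization}\label{sec3}

By the definition of $\Phi$, the implication (ii)$\implies$(i) is a special case of the following

\begin{theorem}\label{sufficient}
Suppose that for some $0<\mu\le1/3$,
$$\limsup_{N\to\infty}\frac{\max(E_N(\eta),E_N(\zeta))+\mu^{-1}E_N(\chi)}{\log N}<1-\mu.$$
Then $g(\eta,\chi,\zeta)$ has a triangular factorization, and its factorization (\ref{rsf}) is regular.
\end{theorem}

In this section $K,L,M,R$ range over the powers of two $1,2,4,\dots$. Put
$$h=e^{-\chi_+},\qquad G_M=M^{\mu/2}\exp\Big(\frac{E_M(\chi)}{2\mu}\Big).$$
The hypothesis implies that $\kappa(\eta),\kappa(\chi),\kappa(\zeta)$ are finite, and that for some $\delta>0$
\begin{equation}\label{hyp}
G_M\exp\big(\tfrac12\max(E_M(\eta),E_M(\zeta))\big)\lesssim M^{1/2-\delta}.
\end{equation}
We need a weighted estimate for $P_+$, for weights which need not satisfy a Muckenhoupt condition.

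\begin{lemma}\label{multiplier}
Under these assumptions $h^{\pm1}\in H^2$. For $\ve>0$, uniformly in $L$ and in polynomials $p$ of degree at most $L$,
$$\|p/h\|_2+\|h\,P_+(p\,\bar h^{-2})\|_2\lesssim\|p\|_2\sum_{M\ge L}M^\ve(L/M)^{1/2}G_M.$$
\end{lemma}

Here $p\,\bar h^{-2}$ is an integrable function with no frequencies above $L$, so that $P_+(p\,\bar h^{-2})$ is a polynomial.

\begin{proof}
We may take $\ve$ small, and it suffices to obtain the bound with $5\ve$ in place of $\ve$. Let
$$h_M=\exp\Big(-\sum_{1\le n\le M}\chi_nz^n\Big),\qquad e_M=\sum_{M<n\le2M}\chi_nz^n.$$
For any numbers $t_n$,
\begin{equation}\label{amgm}
\Big|\sum_{1\le n\le M}\chi_nt_n\Big|\le\frac{E_M(\chi)}{2\mu}+\frac\mu2\sum_{1\le n\le M}\frac{|t_n|^2}n.
\end{equation}
In particular $\|h_M^{\pm1}\|_\infty\lesssim G_M$. Since $\kappa(\chi)<\infty$, we have $\|e_M\|_2\lesssim M^{\ve-1/2}$ and $\|e_M\|_\infty\lesssim(\log2M)^{1/2}$. Consequently, pointwise on $S^1$,
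\begin{equation}\label{step}
|h_{2M}^k-h_M^k|\lesssim M^\ve|h_M|^k|e_M|,\qquad k=1,-1,-2.
\end{equation}
Thus $\|h_{2M}^{\pm1}-h_M^{\pm1}\|_2\lesssim M^{2\ve-1/2}G_M$. By (\ref{hyp}) this is summable, so $h_M^{\pm1}\to h^{\pm1}$ in $H^2$ and a.e. The estimate for $p/h$ follows by writing $h^{-1}=h_L^{-1}+\sum_{M\ge L}(h_{2M}^{-1}-h_M^{-1})$ and using $\|p\|_\infty\lesssim L^{1/2}\|p\|_2$.

The Taylor series of $h^{-2}$ and $h_L^{-2}$ agree through order $L$. Hence $P_+(p\,\bar h^{-2})$ is the convolution of $p\,\bar h_L^{-2}$ with $\sum_{n=0}^Lz^n$. It is therefore enough to bound the $L^2$ operator norm of the positive kernel
\begin{equation}\label{kernel}
|h(\theta)|\,\varrho(\theta,\theta')\,|h_L(\theta')|^{-2},\qquad \varrho=\min\Big(L,\frac\pi{|\theta-\theta'|}\Big),
\end{equation}
where $|\theta-\theta'|\le\pi$ is the distance along the circle. For $R\le L$ let $\Omega_R$ be the set where $R\le\varrho<2R$. Put $\omega_{R,R}=1+|e_R|$, and $\omega_{M,R}=|e_M|$ for $M>R$. Telescoping (\ref{step}) from the scale $R$ upward, we obtain
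$$|h|\lesssim\sum_{M\ge R}M^\ve|h_M|\,\omega_{M,R},\qquad
|h_L|^{-2}\lesssim\sum_{R\le K\le L}K^\ve|h_K|^{-2}\omega_{K,R}.$$
So (\ref{kernel}) is dominated by the sum, over $R\le K\le L$ and $M\ge R$, of the kernels
\begin{equation}\label{piece}
(MK)^\ve R\,|h_M(\theta)|\,|h_K(\theta')|^{-2}\,\omega_{M,R}(\theta)\,\omega_{K,R}(\theta')\,1_{\Omega_R}.
\end{equation}

On $\Omega_R$ the factors $h_M$ and $h_K^{-2}$ partly cancel. Apply (\ref{amgm}), summed to $\max(M,K)$, with $t_n=2e^{in\theta'}1_{n\le K}-e^{in\theta}1_{n\le M}$. Since
$$\sum_{1\le n\le J}\frac{\cos n(\theta-\theta')}n=\log\min\Big(J,\frac\pi{|\theta-\theta'|}\Big)+O(1),$$
we have $\sum|t_n|^2/n\le4\log K+\log M-4\log R+O(1)$ on $\Omega_R$. Hence on $\Omega_R$
$$|h_M(\theta)|\,|h_K(\theta')|^{-2}\lesssim\exp\Big(\frac{E_{\max(M,K)}(\chi)}{2\mu}\Big)K^{2\mu}M^{\mu/2}R^{-2\mu}.$$

Divide the circle into arcs of length $\pi/R$. If $(\theta,\theta')\in\Omega_R$, then $\theta$ and $\theta'$ lie in equal or adjacent arcs. The $L^2$ norm of $\omega_{M,R}$ over any one arc is $\lesssim M^{\ve-1/2}$. By Cauchy--Schwarz on each arc, the kernel $\omega_{M,R}(\theta)\omega_{K,R}(\theta')1_{\Omega_R}$ has operator norm $\lesssim(MK)^{\ve-1/2}$. The norm of (\ref{piece}) is therefore
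$$\lesssim(MK)^{2\ve}\exp\Big(\frac{E_{\max(M,K)}(\chi)}{2\mu}\Big)K^{2\mu-1/2}M^{(\mu-1)/2}R^{1-2\mu}.$$
If $M\ge K$ we use $R\le K$, and this is at most $M^{4\ve}(K/M)^{1/2}G_M$. If $M\le K$ we use $R\le M$ and $\mu\le1/3$ to get
$$M^{(\mu-1)/2}R^{1-2\mu}\le M^{(1-3\mu)/2}\le K^{(1-3\mu)/2},$$
and the bound is $K^{4\ve}G_K$. Since $G_M$ increases with $M$, each of the $O(\log^32L)$ terms with $M\le L$ is $\lesssim L^{4\ve}G_L$. For each $M>L$ there are $O(\log^22L)$ terms, each $\lesssim M^{4\ve}(L/M)^{1/2}G_M$. Adding these estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
Take $\ve=\delta/4$, and let $p_j$ be as in Lemma \ref{increments}. By the two lemmas, (\ref{hyp}), and the monotonicity of $E_M(\zeta)$,
$$\|p_j\|_2+\|p_j/h\|_2+\|hP_+(p_j\bar h^{-2})\|_2\lesssim\sum_{M\ge N_j}M^{2\ve-\delta}\lesssim N_j^{-\delta/2}.$$
Thus $x=\sum p_j$ and $x/h$ are in $H^2$, and $k_2=\left(\begin{smallmatrix}1&x^*\\0&1\end{smallmatrix}\right)U_2$ as in Lemma \ref{increments}. Put
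$$Y_j=hP_+(p_j\bar h^{-2}),\qquad Z_j=\bar h\big(p_j\bar h^{-2}-P_+(p_j\bar h^{-2})\big).$$
Then $Y_j\in H^2$ and $\|Z_j\|_2\le\|p_j/h\|_2+\|Y_j\|_2$. Also $\bar Z_j\in hH^1\cap L^2\subset H^2$. Summing over $j$, we find that $x\bar h^{-2}$ belongs to the space
$$\mathcal S=h^{-1}H^2+\bar h^{-1}\overline{H^2}.$$

The shifted sequence $(\eta_{n-1})_{n\ge1}$ has $E_N\le E_N(\eta)+\|\eta\|_2^2$, so the same argument applies to it. We apply $\sigma$, which replaces the polynomials $p_j$ by $p_j/z$. The result is that $k_1=\left(\begin{smallmatrix}1&0\\y^*&1\end{smallmatrix}\right)U_1$, where $U_1$ has entries in $H^2$, $U_1(0)$ is upper triangular, $y\in H^2$, and $y\bar h^{-2}\in\mathcal S$.

Let $m=e^{\chi_0}$ and $\lambda=e^\chi=m\bar h/h$. Since $\mathcal S$ is closed under conjugation,
$$x^*h^{-2}+m^{-2}y\bar h^{-2}=Y/h+Z/\bar h$$
for some $Y,\bar Z\in H^2$. Replacing $(Y,Z)$ by $(Y+th,Z-t\bar h)$ for a suitable constant $t$, we can assume $Z\in H^-$. Then
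$$g=U_1^*\mat{\lambda}{\lambda x^*+\lambda^{-1}y}{0}{\lambda^{-1}}U_2
=\left[U_1^*\mat{m\bar h}{mZ}{0}{(m\bar h)^{-1}}\right]\left[\mat{h^{-1}}{Y}{0}{h}U_2\right].$$
The second bracket, and the adjoint of the first, have entries in $H^1$ and determinant $1$, and are upper triangular at $0$. The entries in the first row of $U_2$ are bounded by $1+|x|$, and those in the second row by $1$. As $x/h\in L^2$, the second bracket is square integrable. So is its inverse, and hence, because $g$ is bounded, so is the first bracket. This gives the triangular factorization. Regularity was shown in Lemma \ref{multiplier}.
\end{proof}

\section{Loops without Triangular Factorization}\label{sec4}

In this section $\eta=0$ and $\chi_0=0$, and we identify $\chi$ with the sequence $(\chi_n)_{n\ge1}$. Note that $\Phi(2/9)=1$.

\begin{theorem}\label{examples}
Let $0\le t\le2/9$. There are $\chi$ and $\zeta$ with $\kappa(\chi)\le t$ and $\kappa(\zeta)\le1-\Phi(t)$ such that $g(0,\chi,\zeta)$ has no triangular factorization. If $t=0$, one can take $\chi=0$.
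\end{theorem}

The obstruction will be the quantity
$$\nu(g)=\inf\{\|f\|_2:f\in\mathcal H^+,\ A(g)f=\epsilon_2\}\in[0,\infty].$$
If $g=l\,\diag(\alpha,\alpha^{-1})\,u$ is a triangular factorization, then $f=\alpha u^{-1}\epsilon_2$ shows that $\nu(g)<\infty$. If $g_n\to g$ in measure and $f_n\to f$ weakly, then $A(g_n)f_n\to A(g)f$ weakly. Hence, by Proposition \ref{tsai}, $\nu(g(0,\chi,\zeta))$ is a lower semicontinuous function on $l^2\times l^2$.

Our building block is the one-soliton potential of Ablowitz and Ladik \cite{AL}. For $\rho>0$ and $0<r<1$ put
$$q=1-r^2,\qquad D_n=1+\rho^2r^{2n},\qquad\xi_n=\rho q\,r^{n-1}/D_n\quad(n\ge1).$$
Then $1+\xi_n^2=D_{n-1}D_{n+1}/D_n^2$, and therefore
\begin{equation}\label{mass}
\sum_{n\ge j}\log(1+\xi_n^2)=\log\frac{D_{j-1}}{D_j}\le2\log\frac1r,\qquad
\sum_{n\ge1}\min(n,N)\log(1+\xi_n^2)=\log\frac{D_0}{D_N}.
\end{equation}
The second row of $k_2(\xi)$ is
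\begin{equation}\label{soliton}
(c_\rho,d_\rho)=\frac{(-\rho qz,\ D_1-D_0rz)}{(D_0D_1)^{1/2}(1-rz)}.
\end{equation}
Indeed, using $D_0D_2=D_1^2+\rho^2q^2$ one checks that the functions (\ref{soliton}) satisfy
$$(c_\rho,d_\rho)=(zc_{\rho r},d_{\rho r})\,\mathbf a(\xi_1)\mat1{\xi_1z^{-1}}{-\xi_1z}1.$$
By iteration $(c_\rho,d_\rho)=(z^nc_{\rho r^n},d_{\rho r^n})k_2(\xi^{(n)})$, and the first factor on the right tends uniformly to $(0,1)$.

\begin{lemma}\label{block}
Let $0\le t\le2/9$ and $\kappa=1-\Phi(t)$. Suppose that $\chi^\circ,\zeta^\circ$ are supported in $[1,N_0]$, where $N_0\ge1$, and let $B,\ve>0$. There are sequences $\chi',\zeta'$ with finite support in $(N_0,\infty)$ such that

(a) $\|\chi'\|_2^2\le1/N_0$ and $\|\zeta'\|_2^2\le1/N_0$;

(b) $E_N(\chi')\le t\log N$ and $E_N(\zeta')\le3+(\kappa+\ve)\log N$ for all $N\ge1$;

(c) $\nu(g(0,\chi^\circ+\chi',\zeta^\circ+\zeta'))>B$.
\end{lemma}

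\begin{proof}
Let $(\mu,\gamma)=(\sqrt t,1)$ if $t\le1/9$, and $(\mu,\gamma)=(1/3,\,4/3-3t)$ otherwise. Then $2/3\le\gamma\le1$, and
\begin{equation}\label{exponents}
\mu^2(4-3\gamma)=t,\qquad\kappa/2+4\mu-1+\gamma(1/2-3\mu)=0.
\end{equation}
We will choose a large number $S$, and then a large integer $L$. Put
$$R=\lceil L^\gamma\rceil,\qquad r=e^{-1/L},\qquad\rho=SL^{\kappa/2},$$
and define the nonzero terms of the new sequences by
$$\zeta'_{N_0+n}=\xi_n\quad(n\ge1),\qquad
\chi'_n=\begin{cases}\mu/n,&N_0<n\le R,\\2\mu/n,&R<n\le L.\end{cases}$$
The support of $\zeta'$ is infinite, but by lower semicontinuity a sufficiently long truncation will inherit (a)--(c).

We have $\|\chi'\|_2^2\le4\mu^2/N_0\le 1/N_0$. For $N\le R$, $E_N(\chi')\le\mu^2\log N\le t\log N$. For $R<N\le L$,
$$E_N(\chi')\le\mu^2(4\log N-3\log R)\le\mu^2(4-3\gamma)\log N=t\log N,$$
and the bound persists for $N>L$. By (\ref{mass}), $1+\xi_n^2\le e^{2/L}$, so that $\xi_n^2\le e^{2/L}\log(1+\xi_n^2)$. Using (\ref{mass}) again, $\|\zeta'\|_2^2\le2e^{2/L}/L$ and
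$$E_N(\zeta')\le e^{2/L}\Big(\frac{2N_0}L+\min\Big(\frac{2N}L,\log(1+\rho^2)\Big)\Big).$$
For fixed $S$ and large $L$, this is at most $3$ if $N\le L$, and at most $(\kappa+\ve)\log L$ in any case. This proves (a) and (b).

We turn to (c). From now on, implied constants depend only on $N_0$, $\chi^\circ$ and $t$. Let $\chi=\chi^\circ+\chi'$, $h=e^{-\chi_+}$, $k_2=k_2(\zeta^\circ+\zeta')$, and $g=\diag(\bar h/h,h/\bar h)k_2$. Suppose that $A(g)f=\epsilon_2$. As $h^{\pm1}\in H^\infty$, this says that
\begin{equation}\label{system}
(k_2f)_1/h\in H^-,\qquad h\,(k_2f)_2\in1+H^-.
\end{equation}
The function $h(k_2f)_2$ is in $H^2$, so it equals $1$. Let $F=\diag(z^{N_0},1)k_2(\zeta^\circ)f$, which is in $\mathcal H^+$. The second row of $k_2(\zeta')$ is $(z^{N_0}c_\rho,d_\rho)$, and therefore
$$c_\rho F_1+d_\rho F_2=1/h,\qquad\psi:=z^{N_0}(k_2f)_1=d_\rho^*F_1-c_\rho^*F_2.$$
By (\ref{soliton}),
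$$(z-r)\psi=(D_0D_1)^{-1/2}\big((D_1z-D_0r)F_1+\rho qF_2\big)\in H^2.$$
Since $D_1-D_0=-\rho^2q$ and $(c_\rho,d_\rho)(r)=(D_0D_1)^{-1/2}(-\rho r,1)$, the value of this function at $z=r$ is $\rho q/h(r)$. Combining this with the first condition in (\ref{system}), we conclude that $Q=(z-r)\psi/h$ is a polynomial, with
$$\deg Q\le N_0,\qquad Q(r)=\rho q\,h(r)^{-2}.$$

Apply Lagrange interpolation to $s\mapsto Q(1-s/R)$ at the nodes $s=1,\dots,N_0+1$. Because $0\le R(1-r)\le1$, one of the corresponding points $r'=1-s/R$ satisfies $|Q(r')|\gtrsim|Q(r)|$. The function $hQ/(1-rz)$ is in $H^2$, and its modulus on $S^1$ is $|\psi|\le|f|$. Evaluating it at $r'$, we obtain
$$\|f\|_2\ge\frac{(1-r'^2)^{1/2}}{1-rr'}|h(r')Q(r')|\gtrsim R^{1/2}\rho L^{-1}|h(r')|\,|h(r)|^{-2}.$$
From the definition of $\chi'$,
$$\chi_+(r)=\mu\log R+2\mu\log(L/R)+O(1),\qquad\chi_+(r')=\mu\log R+O(1).$$
Hence, by (\ref{exponents}),
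$$\|f\|_2\gtrsim\rho\,L^{4\mu-1}R^{1/2-3\mu}\gtrsim S.$$
The constant does not depend on $S$ or $L$, so (c) holds if $S$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
We construct nested closed balls $\mathcal B_j\subset l^2\times l^2$, with finitely supported centers $(\chi^j,\zeta^j)$ and positive radii tending to zero, such that $\nu>j$ on $\mathcal B_j$ for $j\ge1$. Let $\mathcal B_0$ be the unit ball. Given $\mathcal B_{j-1}$, choose an integer $n_j\ge j$ beyond the supports of $\chi^{j-1},\zeta^{j-1}$ and beyond the earlier $n_i$. Take it so large that $2n_j^{-1/2}$ is less than the radius of $\mathcal B_{j-1}$, and
$$E_{n_j}(\chi^{j-1})+E_{n_j}(\zeta^{j-1})\le j^{-1}\log n_j.$$
Lemma \ref{block}, with $N_0=n_j$, $B=j$ and $\ve=1/j$, gives a new center $(\chi^{j-1}+\chi',\zeta^{j-1}+\zeta')$ in the interior of $\mathcal B_{j-1}$. Lower semicontinuity then gives $\mathcal B_j$.

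The limit $(\chi,\zeta)$ of the centers lies in every $\mathcal B_j$, so $\nu(g(0,\chi,\zeta))=\infty$. For $n_j<N\le n_{j+1}$,
$$E_N(\chi)\le(t+1/j)\log N,\qquad E_N(\zeta)\le3+(1-\Phi(t)+2/j)\log N.$$
If $t=0$, then every $\chi'$ is zero.
\end{proof}

Part (b) of Theorem \ref{onesided} follows from the case $t=0$, together with part (a) and (\ref{Ws}).

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Suppose that (ii) fails, and put $t=\min(\kappa_0,2/9)$. Then $1-\Phi(t)\le\max(\kappa_1,\kappa_2)$. Let $g=g(0,\chi,\zeta)$ be as in Theorem \ref{examples}. If $\kappa_2\ge\kappa_1$, then $g$ violates (i). Otherwise (i) is violated by $\sigma(g)^{-1}=g(\eta,\chi,0)$, where $\eta_n=\zeta_{n+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\eta_n,\zeta_n\to0$, (\ref{det}) gives
$$-\log\det(A^*A(g^{(N)}))=(1+o(1))\big(E_N(\eta)+2E_N(\chi)+E_N(\zeta)\big)+O(1).$$
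Under the hypothesis of (a), the upper limit in Theorem \ref{sufficient}, with $\mu=1/3$, is thus at most $3\theta/2<2/3$. On the other hand, for the loop in Theorem \ref{examples} with $t=2/9$, the determinants are at least $N^{-4/9-o(1)}$.

If the series in (b) converges for some $\gamma\le1$, then $\kappa(\eta)=\kappa(\chi)=\kappa(\zeta)=0$ by Kronecker's lemma. If $\gamma>1$, the series converges for the example in Theorem \ref{onesided}(b), because the terms with $2^k\le\log n<2^{k+1}$ contribute $O(2^{k(1-\gamma)})$.
\end{proof}

\section{Proof of Theorem \ref{measurable}}\label{sec5}

Call a column $v\in\mathcal H^+$ \emph{primitive} if $|v|=1$ on $S^1$ and its entries have no common inner factor. Such a column does not vanish in $\Delta$. By inner-outer factorization, each nonzero $f\in\mathcal H^+$ is $\varphi v$, with $\varphi\in H^2$ and $v$ primitive. Two primitive columns which are pointwise proportional differ by a constant factor.

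By Proposition \ref{tsai}, the columns
$$v=k_2^*\epsilon_1=(d,-c)^T,\qquad w=k_1^T\epsilon_1=(a,b)^T$$
range bijectively over the primitive columns with $v_1(0)>0$, $v_2(0)=0$, and with $w_1(0)>0$, respectively. An element of $SU(2)$ is determined by its first column, so (\ref{rsf}) is equivalent to
\begin{equation}\label{column}
gv=\lambda\bar w,\qquad\lambda=e^\chi.
\end{equation}
As before we write $\lambda=m\bar h/h$, with $h=e^{-\chi_+}$. In the regular case $hv,hw\in\mathcal H^+$, and
\begin{equation}\label{regular}
g(hv)=m\,\overline{hw}.
\end{equation}
We will also use the identity $gJ=J\bar g$, where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{proof}[Proof of (a)]
Barclay \cite{Ba} proved that every bounded, log-integrable square matrix function on $S^1$, and in particular every unitary one, has the form $G^*H$, where $G$ and $H$ are square matrix functions with entries in $H^\infty$. Write $g=G^*H$, and let $i$ and $j$ be the orders of vanishing of $\det H$ and $\det G$ at $0$. For large $n$ there is a polynomial column $p$ of degree at most $n$ such that
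$$p\equiv H\epsilon_1\pmod{z^{i+N+1}},\qquad z^n\bar p\equiv\adj(G^T)\epsilon_1\pmod{z^{j+N+1}},$$
because the two conditions involve disjoint sets of coefficients. Here $\adj$ is the adjugate. The columns $f=\adj(H)p$ and $F=G^Tz^n\bar p$ are in $\mathcal H^+$, and
$$gf=\det(H)\,G^*p=z^n\det(H)\bar F.$$
Modulo the same powers of $z$ we have $f\equiv\det(H)\epsilon_1$ and $F\equiv\det(G)\epsilon_1$. So the primitive parts $v$ of $f$ and $w$ of $F$ can be normalized by $v_1(0),w_1(0)>0$, and $v_2,w_2\in z^{N+1}H^\infty$. They satisfy $gv=\lambda\bar w$ with $|\lambda|=1$. Let $\chi$ be a bounded measurable logarithm of $\lambda$. This gives a root subgroup factorization in which $\eta_k$ and $\zeta_k$ vanish for $k\le N$. To obtain prescribed initial segments $\eta^\circ,\zeta^\circ$, apply this to $k_1(\eta^\circ)\,g\,k_2(\zeta^\circ)^*$.

Now consider two regular factorizations, and mark the data of the second by primes. The determinant $\det(hv,h'v')$ is in $H^1$ and vanishes at $0$. By (\ref{regular}) it is also in $\overline{H^1}$, so it is zero. Hence $v=v'$, and (\ref{column}) gives $w=w'$ and $\lambda=\lambda'$. Finally $h'/h=(m'/m)\overline{h'/h}\in H^1\cap\overline{H^1}$, so that $h=h'$ and $m=m'$.
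\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $g=l\,\diag(\alpha,\alpha^{-1})\,u$ is a triangular factorization. The columns $f=u^{-1}\epsilon_1$ and $F=\overline{\alpha l\epsilon_1}$ are in $\mathcal H^+$, and $gf=\bar F$, $f(0)=\epsilon_1$, $F_1(0)\ne0$. The identity $u_{11}f_1+u_{12}f_2=1$ shows that the entries of $f$ have no common inner factor, and that $1/|f|\in L^2$. Since $\det l=1$, the entries of $F$ have no common inner factor either. Let $h$ be the outer function with $h(0)=1$ and $|f|=|F|=t|h|$ for a constant $t>0$. Then $h^{\pm1}\in H^2$, so that $\chi_+:=-\log h\in H^2$. We have $f=thv$ and $F=t\bar mhw$, with $v,w$ primitive and normalized, and $|m|=1$. This is (\ref{regular}). The same argument applies to $g^{-1}$.

Conversely, regular factorizations of $g$ and $g^{-1}$ provide $f,F,f',F'\in\mathcal H^+$ such that
$$gf=\bar F,\qquad g^{-1}f'=\overline{F'},\qquad f(0)=f'(0)=\epsilon_1,\qquad F_1'(0)\ne0.$$
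The second equation implies $gJF'=J\overline{f'}$. Let $V$ be the matrix with columns $f$ and $JF'$. Then $V(0)$ is upper triangular and invertible. The matrix $gV$ has columns $\bar F$ and $J\overline{f'}$, and its constant term is lower triangular. The function $\det V=\det(gV)$ lies in $H^1\cap\overline{H^1}$, so it is a nonzero constant, which we make equal to $1$ by rescaling a column. Then $g=(gV)V^{-1}$ yields a triangular factorization.
\end{proof}

\begin{proof}[Proof of (c)]
Suppose that $A(g)$ and $A_1(g)$ are invertible. Then $g$ has a triangular factorization, and by (b) a regular root subgroup factorization. Put $\delta=\|A(g)^{-1}\|^{-1}$. For $\varphi\in H^2$, (\ref{column}) gives $A(g)(\varphi v)=P_+(\bar w\dot A(\lambda)\varphi)$, and so
\begin{equation}\label{below}
\delta\|\varphi\|_2\le\|P_+(\bar w\dot A(\lambda)\varphi)\|_2\le\|\dot A(\lambda)\varphi\|_2.
\end{equation}
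If $\dot A(\lambda)^*\varphi=0$, then $h\varphi\in H^1\cap\bar hH^-=\{0\}$. Thus $\dot A(\lambda)$ is bounded below and has dense range, so it is invertible. As it is a contraction, (\ref{below}) now shows that $\|P_+(\bar w\psi)\|_2\ge\delta\|\psi\|_2$ for all $\psi\in H^2$. Taking for $\psi$ the reproducing kernels of $H^2$, we get $|w|\ge\delta$ in $\Delta$. The transposed loop $g^T=Jg^*J^{-1}$ also has an invertible Toeplitz operator, and $g^Tw=\lambda\bar v$. The same argument gives $|v|\ge\delta$ in $\Delta$.

Conversely, suppose that (\ref{column}) holds, with $\dot A(\lambda)$ invertible and $|v|,|w|$ bounded below in $\Delta$. By Carleson's corona theorem, $v$ and $w$ are the first columns of matrices $V,W\in SL(2,H^\infty)$. The matrix $V(0)$ is upper triangular. Since $w_1(0)\ne0$, we can make $W(0)$ lower triangular by adding a constant multiple of $w$ to the second column. By (\ref{column}),
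$$g=\overline W\,\tilde g\,V^{-1},\qquad\tilde g=\mat{\lambda}{\beta}{0}{\bar\lambda},\quad\beta\in L^\infty.$$
Multiplication by $V^{\pm1}$ preserves $\mathcal H^+$ and $\mathcal H_1^+$, and multiplication by $\overline W^{\pm1}$ preserves their orthogonal complements. Therefore $A(g)$ and $A_1(g)$ differ from $A(\tilde g)$ and $A_1(\tilde g)$ by invertible factors on the left and right. The latter two operators are block upper triangular, with diagonal blocks unitarily equivalent to $\dot A(\lambda)$ and $\dot A(\lambda)^*$. Hence they are invertible.
\end{proof}

\begin{thebibliography}{AMT}

\bibitem[AL]{AL} M. Ablowitz and J. Ladik, Nonlinear differential-difference equations and Fourier analysis, J. Math. Phys. 17 (1976), 1011--1018.

\bibitem[AMT]{AMT} M. Alexis, G. Mnatsakanyan and C. Thiele, Quantum signal processing and nonlinear Fourier analysis, Rev. Mat. Complut. 37 (2024), 655--694.

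\bibitem[Ba]{Ba} S. Barclay, A solution to the Douglas--Rudin problem for matrix-valued functions, Proc. London Math. Soc. (3) 99 (2009), 757--786.

\bibitem[BP]{BP} E. Basor and D. Pickrell, Loops in $SU(2)$ and factorization, II, arXiv:2009.14267.

\bibitem[Bo]{Bo} J. Bourgain, A problem of Douglas and Rudin on factorization, Pacific J. Math. 121 (1986), 47--50.

\bibitem[G]{G} J. Garnett, Bounded Analytic Functions, Academic Press (1981).

\bibitem[M]{M} G. Mnatsakanyan, $\ell^1$ mapping properties, smoothness and decay for $SU(2)$-valued nonlinear Fourier transform, arXiv:2603.02021.

\bibitem[Pe]{Pe} V. Peller, Hankel Operators and Their Applications, Springer (2003).

\bibitem[P]{P} D. Pickrell, Loops in $SU(2)$ and factorization, J. Funct. Anal. 260 (2011), 2191--2221. Numbering refers to the 2009 preprint, arXiv:0903.4983.

\bibitem[T]{T} Y.-J. Tsai, $SU(2)$ Non-linear Fourier Transform, Ph.D. thesis, UCLA (2005).

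\end{thebibliography}

\end{document}
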